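\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main-theorem*}{Main Theorem}
\newtheorem*{structure-theorem*}{Structure Theorem}
\numberwithin{equation}{section}

\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\ba}{\bar{\alpha}}
\newcommand{\vf}{\varphi}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[Algebras of generalized quaternion type]{A short proof of the classification of $2$-regular algebras of generalized quaternion type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erdmann and Skowro\'nski classified the tame symmetric algebras with $2$-regular Gabriel quiver whose simple modules have period $4$. We give a short proof of their theorem. Tameness enters through a single evaluation of a Tits form, which reduces the triangulation of the quiver to a system of linear equations. The relations are then read off from the symmetrizing form, after the arrows have been chosen so that this form vanishes on almost all cycles.
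\end{abstract}

\maketitle

\addtocounter{section}{-1}
\section{Introduction and the main result}

We work over an algebraically closed field $K$. Algebras are finite-dimensional, associative and unital, and modules are finite-dimensional right modules. An algebra $A$ is \emph{symmetric} if it has a \emph{symmetrizing form}, that is, a linear map $\vf\colon A\to K$ with $\vf(xy)=\vf(yx)$ whose kernel contains no non-zero right ideal. Self-injective algebras $A$ and $\Lambda$ are \emph{socle equivalent} when $A/\soc A\cong\Lambda/\soc\Lambda$. We write $\Omega$ for the syzygy operator. The \emph{period} of a module $M$ is the least $k\geq1$ with $\Omega^kM\cong M$, and $A$ is a \emph{periodic algebra} of period $k$ if it has period $k$ as a bimodule.

Blocks of group algebras with generalized quaternion defect groups are tame and symmetric, and their simple modules are periodic. They belong to the algebras of quaternion type, which were classified by Erdmann \cite{E} and have at most three simple modules. Erdmann and Skowro\'nski \cite{ES3} enlarged this class. They call an algebra \emph{of generalized quaternion type} if it is indecomposable, symmetric, tame and representation-infinite, and each of its simple modules has period $4$. Examples with arbitrarily many simple modules are the weighted surface algebras \cite{ES1}, and a further family consists of the higher tetrahedral algebras \cite{ES2}. All of these are \emph{$2$-regular}: each vertex of the Gabriel quiver is the source of two arrows and the target of two arrows.

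Our purpose is to give a new proof of the following theorem of \cite{ES3}.

\begin{main-theorem*}
For a basic, indecomposable, $2$-regular algebra $A$ with at least three isomorphism classes of simple modules, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $A$ is of generalized quaternion type.
\item $A$ is symmetric, tame, and periodic of period $4$.
\item $A$ is socle equivalent to a weighted surface algebra other than the singular tetrahedral algebra, or $A$ is isomorphic to a non-singular higher tetrahedral algebra.
\end{enumerate}
When $\chr K\neq2$, socle equivalence in {\rm(iii)} can be replaced by isomorphism.
\end{main-theorem*}

The substance of the theorem is the implication (i)$\Rightarrow$(iii). For the converse we rely, as does \cite{ES3}, on the known properties of the two families of examples, recorded in Theorem~\ref{th:known}. No result of \cite{ES3} is used. We deduce (i)$\Rightarrow$(iii) from the following statement, in which $J$ is the radical of $A$.

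\begin{structure-theorem*}
Let $A$ be as in the Main Theorem, and assume:
\begin{equation}\tag{G}
\text{$A$ is symmetric, $A/J^3$ is tame, and $\Omega^4S\cong S$ for every simple module $S$.}
\end{equation}
Then $A$ is isomorphic to a socle deformed weighted surface algebra, with zero border function if $\chr K\neq2$, or to a higher tetrahedral algebra.
\end{structure-theorem*}

The original proof fills Sections 4--10 of \cite{ES3}. It excludes a number of wild subcategories, and builds the triangulation by comparing the types of the relations at neighbouring vertices. It then adjusts the arrows vertex by vertex, with the help of the classification of tame local symmetric algebras. The Markov quiver, almost tetrahedral subquivers and two kinds of algebras with tetrahedral quiver each need their own treatment. We know of no other proof.

Two arguments replace most of this work. First, period $4$ gives at most as many quadratic relations as arrows, while the Tits form gives at least as many. The first-order term of the same Tits form yields linear equations whose solution is the triangulation. Second, we normalize the symmetrizing form instead of the relations. One induction, which makes no distinction between loops, double arrows and other arrows, forces the form to vanish on all unwanted cycles. The relations then follow from its non-degeneracy. Only one configuration, on the tetrahedral quiver, needs a separate computation.

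Several ingredients have precedents. The exact sequence \eqref{eq:res} is the starting point of \cite{ES3} and \cite{EHS}, and the rotation invariance in Section~\ref{sec:tri} is a form of the Triangle Lemma of \cite{EHS}. The cubic tensor that we extract is a twisted superpotential as in \cite{BSW}; compare the generalized hyperpotentials of \cite{BHS}. Changes of arrows are used to simplify potentials in \cite{GLS} and symmetric stably biserial algebras in \cite{AZ}. Simplifying the form is analogous to simplifying the Macaulay dual generator of a commutative Gorenstein algebra \cite{ER}. The substitution in Lemma~\ref{lem:socle} goes back to \cite[Section~8]{ES1}, and rescaling by units on the tetrahedral quiver to \cite[Section~8]{ES3}.

Sections~\ref{sec:bq} and~\ref{sec:wsa} contain the definitions and the quoted results. Sections~\ref{sec:pre} and~\ref{sec:tri} determine the quadratic relations and divide the problem into two cases, which are settled in Sections~\ref{sec:form} and~\ref{sec:tetra}. Section~\ref{sec:proof} completes the proof. General background can be found in \cite{SY}.

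\section{Bound quiver algebras}\label{sec:bq}

From now on $Q=(Q_0,Q_1,s,t)$ is a connected $2$-regular quiver with $n\geq3$ vertices, and hence with $2n$ arrows. Such a quiver is strongly connected, and none of its vertices carries two loops. For an arrow $\alpha$, the other arrow with source $s(\alpha)$ is $\ba$. Paths are composed from left to right, and $\fr$ is the ideal of $KQ$ generated by the arrows.

Let $A$ be a basic algebra with Gabriel quiver $Q$, primitive idempotents $e_i$, projective modules $P_i=e_iA$ and simple modules $S_i$. A \emph{choice of arrows} is a family of elements $\alpha\in e_{s(\alpha)}Je_{t(\alpha)}$, $\alpha\in Q_1$, whose cosets form a basis of $V=J/J^2$. It gives a presentation $A=KQ/I$. The tensor power $V^{\otimes k}$ over $A/J$ has the paths of length $k$ as a basis. The space of \emph{quadratic relations}
\[
R=\ker(V\otimes V\to J^2/J^3)
\]
consists of the quadratic parts of the elements of $I$.

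If $A$ is self-injective, then its left and right socles coincide and $\soc P_i$ is simple. In particular,
\begin{equation}\label{eq:soc}
e_iJ^2\not\subseteq\soc A\quad\Longrightarrow\quad e_iJ^3\neq0\quad\Longrightarrow\quad\soc P_i\subseteq J^3 .
\end{equation}
If $A$ has a symmetrizing form $\vf$, then $\soc P_i\subseteq e_iAe_i$ and $\vf(e_iAe_j)=0$ for $i\neq j$. Moreover, $x\in\soc A$ if and only if $\vf(xJ)=0$.

We need two standard facts about tameness, from \cite[Proposition~2]{DS} and \cite{P} respectively.

\begin{theorem}\label{th:tits}
\begin{enumerate}[\rm(i)]
\item Every finite convex subcategory of a Galois covering of a tame algebra is tame.
\item Let $K\Delta/L$ be a tame algebra, where $\Delta$ has no oriented cycles, and let $\cR$ be a minimal set of relations generating $L$. Then the Tits form
\[
q(x)=\sum_{i\in\Delta_0}x_i^2-\sum_{\alpha\in\Delta_1}x_{s(\alpha)}x_{t(\alpha)}+\sum_{r\in\cR}x_{s(r)}x_{t(r)}
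\]
is non-negative on all vectors with non-negative integer coordinates.
\end{enumerate}
\end{theorem}

By homogeneity and continuity, (ii) also holds for non-negative real coordinates.

\section{Weighted surface algebras and tetrahedral algebras}\label{sec:wsa}

Let $f$ be a permutation of $Q_1$ with $s(f(\alpha))=t(\alpha)$ for all $\alpha$. Then $g(\alpha)=\overline{f(\alpha)}$ defines a second permutation, and $g^{-1}(\ba)=f^{-1}(\alpha)$. Let $n_\alpha$ be the size of the $g$-orbit of $\alpha$. The pair $(Q,f)$ is a \emph{triangulation quiver} if $f^3=1$. These are exactly the quivers of triangulated surfaces with arbitrarily oriented triangles \cite[Section~4]{ES1}, so we need not refer to the surface itself.

For a triangulation quiver, take integers $m_\alpha$ with $m_\alpha n_\alpha\geq3$ and scalars $c_\alpha\in K^*$, both constant on $g$-orbits. Let $B_\alpha=\alpha g(\alpha)g^2(\alpha)\cdots$ be the path of length $m_\alpha n_\alpha$, and let $A_\alpha$ be obtained by deleting its last arrow, so that $B_\alpha=A_\alpha g^{-1}(\alpha)$. A \emph{border function} is a family of scalars $b_\alpha$ with $b_\alpha=0$ unless $f(\alpha)=\alpha$. The \emph{socle deformed weighted surface algebra} $\Lambda(Q,f,m,c,b)$ is given by $Q$ and the relations
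\begin{equation}\label{eq:wsa}
\alpha f(\alpha)=c_{\ba}A_{\ba}+b_\alpha B_{\ba},\qquad \alpha f(\alpha)g(f(\alpha))=0\qquad(\alpha\in Q_1).
\end{equation}
For $b=0$ it is the \emph{weighted surface algebra} $\Lambda(Q,f,m,c)$.

The \emph{tetrahedral quiver} has six vertices $r,r'$ and twelve arrows
\[
\alpha_r\colon r\to r+1,\quad \beta_r\colon r\to(r+1)',\quad \gamma_r\colon r'\to r+1,\quad \delta_r\colon r'\to(r+1)',
\]
where $r\in\bZ/3$. Its $f$-orbits are $(\alpha_0\,\alpha_1\,\alpha_2)$ and the three orbits $(\delta_r\,\gamma_{r+1}\,\beta_{r+2})$. On this quiver we write $\alpha=\sum_r\alpha_r$, and similarly $\beta,\gamma,\delta$. For $m\geq1$ and $\lambda\in K$, with $\lambda\neq-1$ if $m=1$, the algebra $\Lambda(m,\lambda)$ is defined by
\begin{gather}
\alpha^2=\beta\gamma,\qquad\alpha\beta=\beta\delta,\qquad\gamma\alpha=\delta\gamma,\qquad
\gamma\beta=\delta^2+\lambda(\delta\gamma\beta)^{m-1}\delta^2,\label{eq:t1}\\
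\big(\theta f(\theta)f^2(\theta)\big)^{m-1}\theta f(\theta)g(f(\theta))=0\qquad(\theta\in Q_1).\label{eq:t2}
\end{gather}
This is the definition in \cite{ES2,ES3}, where the vertices $0,1,2,0',1',2'$ are called $1,6,3,2,5,4$. The algebra is \emph{singular} if $\lambda=0$. For $m\geq2$ it is a \emph{higher tetrahedral algebra}. For $m=1$ it is a \emph{tetrahedral algebra}, and is the weighted surface algebra with all $m_\theta=1$, with parameter $1+\lambda$ on the $g$-orbit $(\delta_0\,\delta_1\,\delta_2)$, and with parameter $1$ on the other orbits.

The next theorem collects results from \cite[Theorems~1.1, 1.2, 1.4 and Sections~5, 8]{ES1}, \cite[Theorem~1.1]{BEHSY} and \cite[Theorems~1--3]{ES2}. Only part (i) is needed for the Structure Theorem.

\begin{theorem}\label{th:known}
\begin{enumerate}[\rm(i)]
\item The ideals defining $\Lambda(m,\lambda)$ and $\Lambda=\Lambda(Q,f,m,c,b)$ are admissible. Each $B_\alpha$ spans $\soc(e_{s(\alpha)}\Lambda)$, and $\Lambda$ is socle equivalent to $\Lambda(Q,f,m,c)$.
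\item All these algebras are symmetric and tame. Those not isomorphic to a singular algebra $\Lambda(m,0)$ are periodic of period $4$.
\end{enumerate}
\end{theorem}

The following lemma will be used in both directions of the Main Theorem.

\begin{lemma}\label{lem:socle}
Let $(Q,f)$ be a triangulation quiver with $m$ and $c$ as above, and let $A$ be self-injective with quiver $Q$. Suppose that for some choice of arrows the relations \eqref{eq:wsa} hold with arbitrary scalars $b_\alpha$, and that each $B_\alpha$ spans $\soc P_{s(\alpha)}$. Then $A\cong\Lambda(Q,f,m,c,b')$ for a border function $b'$, which can be taken to be zero if $\chr K\neq2$.
\end{lemma}

\begin{proof}
Comparing targets shows that $b_\alpha=0$ unless $\varepsilon=f^2(\alpha)$ is a loop. In that case $\alpha=f(\varepsilon)$. By \eqref{eq:wsa}, the element $\varepsilon\alpha f(\alpha)$ spans $\soc P_{s(\alpha)}$ and $\varepsilon\alpha g(\alpha)=0$. Hence $\varepsilon\alpha J\subseteq\soc A$, so $J\varepsilon\alpha J=0$ and $J\varepsilon\alpha\subseteq\soc A$. Replace $\alpha$ by $\alpha-z\varepsilon\alpha$, with $z\in K$. This changes no path of length at least $3$. It changes paths of length $2$ by socle elements, so it can change only the closed ones.

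An $f$-orbit contains at most one loop, so $\alpha f(\alpha)$ is the only closed path $\beta f(\beta)$ involving $\alpha$. Now suppose that some $A_\beta$ is closed of length $2$, so that $\eta=g^{-1}(\beta)$ is a loop. If $\eta\neq\beta$, then $f(g(\beta))=\bar\eta=\beta$, so $f(\beta)$ is a loop at $t(\beta)$ and $Q$ has only two vertices. Thus $\beta$ is a loop fixed by $g$ and $A_\beta=\beta^2$. This path does not involve $\alpha$, because $\alpha$ is a loop only when it is fixed by $f$.

The substitution therefore affects just one relation. It subtracts $z\varepsilon\alpha f(\alpha)$ from $\alpha f(\alpha)$ if $\alpha\neq\varepsilon$, and twice this element if $\alpha=\varepsilon$. So we can make $b_\alpha=0$, unless $f(\alpha)=\alpha$ and $\chr K=2$. After doing this for every loop we obtain a surjection $\Lambda(Q,f,m,c,b')\to A$. It is injective on the socle, and hence is an isomorphism.
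\end{proof}

\section{Preliminary results}\label{sec:pre}

We first extract all that we need from tameness. A function $d\colon Q_1\to\bZ$ is extended additively to paths.

\begin{lemma}\label{lem:tame}
Assume that $A/J^3$ is tame. Let $d\colon Q_1\to\bZ$, and suppose that $R$ has a basis $\cR$ in which each element $r$ is a combination of parallel paths of one degree $d(r)$. Then $\dim R\geq2n$. If equality holds, then
\[
\sum_{r\in\cR}d(r)=2\sum_{\alpha\in Q_1}d(\alpha).
\]
\end{lemma}

\begin{proof}
Grade $A/J^3$ by $\bZ^2$, giving $\alpha$ the degree $(1,d(\alpha))$. The associated Galois covering has vertices $(i,k,l)\in Q_0\times\bZ^2$ and arrows $(s(\alpha),k,l)\to(t(\alpha),k+1,l+d(\alpha))$. Its part with $k\in\{0,1,2\}$ is convex, is a union of finite convex subcategories, and has the lifts of $\cR$ as minimal relations. By Theorem~\ref{th:tits}, its Tits form $q$ is non-negative on finitely supported non-negative vectors.

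Choose smooth, compactly supported functions $u,v\geq0$ on $\mathbb R$ with $\int uv'\neq0$, and put $y=u+v$. Let $x$ be the vector with coordinates $u(l/N)$, $y(l/N)$, $v(l/N)$ at the vertices $(i,0,l)$, $(i,1,l)$, $(i,2,l)$. Write $\langle u,v\rangle_k=\sum_{l\in\bZ}u(l/N)\,v((l+k)/N)$, and likewise for other pairs of functions. Then
\[
\begin{split}
q(x)={}&n\big(\langle u,u\rangle_0+\langle y,y\rangle_0+\langle v,v\rangle_0\big)\\
&-\sum_{\alpha\in Q_1}\big(\langle u,y\rangle_{d(\alpha)}+\langle y,v\rangle_{d(\alpha)}\big)+\sum_{r\in\cR}\langle u,v\rangle_{d(r)}.
\end{split}
\]
As $N\to\infty$, Taylor's formula gives $\langle u,v\rangle_k=\langle u,v\rangle_0+k\int uv'+o(1)$, and similarly for the other pairs. Since $\int uy'=\int yv'=\int uv'$, we obtain
\[
0\leq q(x)=(\dim R-2n)\langle u,v\rangle_0+\Big(\sum_r d(r)-2\sum_\alpha d(\alpha)\Big)\int uv'+o(1).
\]
Here $\langle u,v\rangle_0\to\infty$, which proves the inequality. Interchanging $u$ and $v$ reverses the sign of $\int uv'$, which proves the second assertion.
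\end{proof}

For the rest of this section and in Sections~\ref{sec:tri}--\ref{sec:tetra}, the algebra $A=KQ/I$ satisfies (G). For each vertex $i$ there is then an exact sequence
\begin{equation}\label{eq:res}
P_i\xrightarrow{\ (\delta)\ }\bigoplus_{t(\delta)=i}P_{s(\delta)}\xrightarrow{\ M\ }\bigoplus_{s(\alpha)=i}P_{t(\alpha)}\xrightarrow{\ (\alpha)\ }P_i ,
\end{equation}
whose outer maps are the column of the arrows ending at $i$ and the row of the arrows starting at $i$. Indeed, the kernel of the last map is $\Omega^2S_i$. The first map is obtained by applying the exact duality $\Hom_A(-,A)$ to the minimal presentation of the simple left module at $i$, so its cokernel is $\Omega^{-2}S_i\cong\Omega^2S_i$. The matrix $M=(M_{\alpha\delta})$ has entries in $J$ and gives a projective cover of $\Omega^2S_i$.

\begin{lemma}\label{lem:cubic}
\begin{enumerate}[\rm(i)]
\item There is a combination $w\in V^{\otimes3}$ of closed paths such that, writing $w=\sum_\gamma\rho_\gamma\gamma=\sum_\gamma\gamma\rho'_\gamma$, both $(\rho_\gamma)_{\gamma\in Q_1}$ and $(\rho'_\gamma)_{\gamma\in Q_1}$ are bases of $R$. In particular $\dim R=2n$.
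\item $\soc A\subseteq J^3$.
\item $I\cap\fr^3=I\fr+\fr I$. If $I'\subseteq I$ is an ideal whose quadratic parts span $R$, then $I\subseteq I'+\fr^N$ for all $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $w_i=\sum_{\alpha,\delta}\alpha\otimes(M_{\alpha\delta}+J^2)\otimes\delta$ and $w=\sum_iw_i$. Since \eqref{eq:res} is a complex, all $\rho_\gamma$ and $\rho'_\gamma$ lie in $R$. An element of $e_iR$ is the quadratic part of a relation $\sum_\alpha\alpha u_\alpha=0$ with $u_\alpha\in J$. The column $(u_\alpha)$ lies in the image of $M$, so modulo $J^2$ it is a $K$-linear combination of the columns of $M$. Hence the $\rho_\gamma$ span $R$. Applying $\Hom_A(-,A)$ to \eqref{eq:res} gives the same for the $\rho'_\gamma$. Finally, $\dim R\geq2n$ by Lemma~\ref{lem:tame} with $d=0$.

(ii) By (i) we have $\dim e_iJ^2/e_iJ^3=2$, so \eqref{eq:soc} applies.

(iii) The space $I/(I\fr+\fr I)$ is the top of $\Omega^2(A/J)$, so it has dimension $2n$ by \eqref{eq:res}. Taking quadratic parts maps it onto $R$, hence bijectively. This proves the first claim and gives $I=I'+I\fr+\fr I$. Iterating the last equality proves the second claim.
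\end{proof}

Property (i) of the tensor $w$ does not depend on the choice of arrows. Both $\rho_\gamma$ and $\rho'_\gamma$ are combinations of paths from $t(\gamma)$ to $s(\gamma)$.

\section{Triangulation of the quiver}\label{sec:tri}

Fix a choice of arrows and a permutation $f$ with $s(f(\alpha))=t(\alpha)$. We do not yet require $f^3=1$. A \emph{height function} for these data is a function $h$ from $Q_1$ to the positive integers, extended additively to paths, such that:
\begin{enumerate}[(H1)]
\item parallel arrows have equal height, and $3\min h>2\max h$ on $Q_1$;
\item in $A$, each $\alpha f(\alpha)$ is a linear combination of higher paths.
\end{enumerate}
By (H1), a path of length $2$ is higher than every arrow and lower than every path of length at least $3$.

\begin{proposition}\label{prop:alt}
One of the following holds.
\begin{enumerate}[\rm(a)]
\item Some choice of arrows and some $f$ admit a height function.
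\item $Q$ is the tetrahedral quiver, and any two parallel paths of length $2$ are non-zero scalar multiples of each other modulo $J^3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that there are two arrows from $i$ to $j$. Let $\delta_1,\delta_2$ be the arrows ending at $i$, with sources $k_1,k_2$. Since $\rho_{\delta_a}\neq0$, there is an arrow $\beta_a\colon j\to k_a$. For any arrow $\beta\colon j\to k$, the relation $\rho_\beta\neq0$ shows that there is an arrow $k\to i$. So if $k_1=k_2$, then $Q$ is the Markov quiver, with three vertices $r\in\bZ/3$ and two arrows from each $r$ to $r+1$. We deal with this quiver in (1), and with all other quivers in (2)--(5).

\smallskip
(1) \emph{The Markov quiver.} Put $V_r=e_rV$ and $R_r=e_rR\subseteq V_r\otimes V_{r+1}$. The contractions of $w_r\in V_r\otimes V_{r+1}\otimes V_{r+2}$ along its last and first factors span $R_r$ and $R_{r+1}$. Its middle factor cannot be replaced by a line $Kv$. Otherwise $R_{r+1}\subseteq v\otimes V_{r+2}$, and the first factor of $w_{r+1}$ could be replaced by $Kv$, although $\dim R_{r+2}=2$. Thus $w_r$ is a pencil of $2\times2$ matrices without a common kernel on either side, and it contains an invertible matrix. By the Jordan normal form, in suitable bases $x,y$ of the three factors it equals
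\[
xxx+yyy\qquad\text{or}\qquad xxy+xyx+yxx .
\]
In the first case $R_r$ and $R_{r+1}$ both have the form $\langle xx,yy\rangle$, with exactly two lines of decomposable tensors. In the second both have the form $\langle xx,xy+yx\rangle$, with exactly one such line. So the same case occurs for all $r$, and the decomposable tensors of $R_r$ and of $R_{r+1}$ single out the same lines in $V_{r+1}$. Choose arrows on these lines.

In the first case $R$ is spanned by the paths $\alpha f(\alpha)$ for a permutation $f$, and $h=1$ is a height function. In the second case, complete the arrow $x_r$ by any second arrow $y_r$. Then $R_r=\langle x_rx_{r+1},\,x_ry_{r+1}+\mu_ry_rx_{r+1}\rangle$ for some scalar $\mu_r$. For $d(x_r)=0$ and $d(y_r)=1$, Lemma~\ref{lem:tame} gives $3=6$. So this case does not occur.

\smallskip
(2) \emph{We may assume that $\rho'_\gamma\in K^*\rho_\gamma$ for all $\gamma$.} If $\gamma$ is not one of two parallel arrows, this holds because $e_{t(\gamma)}Re_{s(\gamma)}$ is one-dimensional. Consider two arrows from $i$ to $j$ as above, now with $k_1\neq k_2$. Then $\rho_{\delta_a}=\alpha_a\beta_a$ with $\alpha_a\in e_iVe_j$, and
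\[
w_i=\alpha_1\beta_1\delta_1+\alpha_2\beta_2\delta_2 .
\]
By Lemma~\ref{lem:cubic}(i), $\alpha_1$ and $\alpha_2$ are independent, and we take them as the arrows from $i$ to $j$. Then $\rho'_{\alpha_a}=\beta_a\delta_a$.

Neither $\beta_a$ nor $\delta_a$ has a parallel arrow, so $\rho'_{\delta_a}\in K^*\alpha_a\beta_a$. Every path of length $2$ from $k_a$ to $j$ starts with $\delta_a$. Therefore $\rho_{\beta_a}$, and with it $\rho'_{\beta_a}$, lies in $K^*\delta_a\alpha_a$. Now $w_j=\sum_a\beta_a\rho'_{\beta_a}$ gives $\rho_{\alpha_a}\in K^*\beta_a\delta_a$, as required.

\smallskip
(3) \emph{Triangles.} By (2), the set of paths occurring in $w$ is closed under rotation. Call its rotation classes \emph{triangles}. A triangle consists of three distinct arrows or is the cube of a loop, and the triangles containing $\gamma$ correspond to the terms of $\rho_\gamma$.

By (2), a triangle that involves one of two parallel arrows has no arrow in common with any other triangle. So if $\rho_\gamma$ has more than one term, these terms begin with different arrows. Hence each arrow lies in one or two triangles, and in the second case we call it \emph{shared}. Join two triangles by an edge when they share an arrow.

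\smallskip
(4) \emph{Suppose that in some connected component of this graph all arrows are shared.} If $\gamma$ occurs in the component, then both arrows starting at $t(\gamma)$ follow $\gamma$ in triangles of the component. As $Q$ is strongly connected, all its arrows occur. So $Q$ has no parallel arrows, and every path $i\to j\to k$ is closed by an arrow $k\to i$.

Write $i^+$ and $i^-$ for the two-element sets of successors and predecessors of $i$. We have shown that $j^+=i^-$ whenever $j\in i^+$. Fix $i$ and $j\in i^+$, and put $L_0=j^-$, $L_1=i^+$, $L_2=i^-$. Applying this rule three times shows that every vertex in $L_r$ has successor set $L_{r+1}$, for $r\in\bZ/3$. Hence $Q_0=L_0\cup L_1\cup L_2$. If two of these sets met, then all three would coincide, contrary to $n\geq3$. So $Q$ is the tetrahedral quiver. Since every $\rho_\gamma$ has two terms, (b) holds.

\smallskip
(5) \emph{Suppose that every component has an arrow which is not shared.} Let $d\colon Q_1\to\bZ$ vanish on all triangles. Then $\rho_\gamma$ is homogeneous of degree $-d(\gamma)$, and Lemma~\ref{lem:tame} gives $\sum_\gamma d(\gamma)=0$. By linear duality, the constant function $1$ on $Q_1$ is a rational combination of the characteristic functions of the triangles. In other words, there are rational numbers $k_T$ with
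\begin{equation}\label{eq:k}
\sum_{T\ni\gamma}k_T=1\qquad(\gamma\in Q_1).
\end{equation}
A triangle with an unshared arrow has $k_T=1$, and adjacent triangles satisfy $k_T+k_{T'}=1$. Hence every $k_T$ is $0$ or $1$, and each arrow $\gamma$ lies in exactly one triangle with $k_T=1$. Let $f(\gamma)$ be the arrow following $\gamma$ in that triangle.

The same propagation, with $0$ on the right of \eqref{eq:k}, shows that the characteristic functions are linearly independent. So there is $d\colon Q_1\to\bZ$ with $d(T)=0$ when $k_T=1$ and $d(T)>0$ when $k_T=0$. We may take $d=0$ on the arrows of the isolated triangles, and so on all parallel arrows. Then $h=N+d$ satisfies (H1) for large $N$. For $\alpha=f(\gamma)$, the relation $\rho_\gamma$ contains the term $\alpha f(\alpha)$, and its other term, if there is one, is higher. Paths of length at least $3$ are also higher, so (H2) holds. This proves (a).
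\end{proof}

\section{Normalization of the symmetrizing form}\label{sec:form}

Here we treat case (a) of Proposition~\ref{prop:alt}, keeping $f$, $h$ and a symmetrizing form $\vf$ fixed.

\begin{theorem}\label{th:generic}
In case {\rm(a)} we have $f^3=1$ and $A\cong\Lambda(Q,f,m,c,b)$ for some $m$, $c$ and $b$, with $b=0$ if $\chr K\neq2$.
\end{theorem}

A \emph{cycle} is a closed path of positive length, taken up to rotation, so that $\vf$ is well defined on cycles. Two consecutive arrows $\alpha\beta$ form an \emph{$f$-turn} if $\beta=f(\alpha)$, and a \emph{$g$-turn} if $\beta=g(\alpha)$. In a cycle, the last and the first arrow also form a turn. A \emph{$g$-path} or \emph{$g$-cycle} is one without $f$-turns. A cycle is \emph{bad} if it has length at least $4$ and an $f$-turn, or if it has length $3$ and turns of both kinds.

Sufficiently high paths vanish in $A$. So repeated use of (H2) shows that
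\begin{equation}\label{eq:rewrite}
\text{$\alpha f(\alpha)$ is a linear combination of higher $g$-paths parallel to it.}
\end{equation}
By (H1), these $g$-paths have length at least $2$.

\begin{proposition}\label{prop:key}
There is a choice of arrows satisfying {\rm(H2)} for which $\vf$ vanishes on all bad cycles.
\end{proposition}

\begin{proof}
Suppose not. For each choice of arrows satisfying (H2), only finitely many bad cycles have $\vf\neq0$. Let $D$ be the greatest of their heights. Choose the arrows so that $D$ is minimal and, subject to this, the number of such cycles of height $D$ is minimal. Let $z$ be one of these cycles of height $D$.

\smallskip
(1) \emph{We can write $z=\beta v$, where $\beta$ is an arrow, in such a way that $\xi v$ is a $g$-cycle with $\vf(\xi v)\neq0$ for some path $\xi$ higher than $\beta$.}

Write $z=\alpha f(\alpha)p$, starting at any $f$-turn. By \eqref{eq:rewrite}, $\vf(up)\neq0$ for some $g$-path $u$ higher than $\alpha f(\alpha)$. The cycle $up$ is higher than $D$, so it is not bad. It has length at least $3$ and a $g$-turn, so it is a $g$-cycle. In particular, $p$ is a $g$-path.

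The turns of $z$ from $f(\alpha)$ into $p$ and from $p$ into $\alpha$ are not both $f$-turns. If $p$ is an arrow, this is because $z$ is bad. If $p$ is longer, apply the previous paragraph to the first of these turns: the rest of $z$ would be a $g$-path, although it contains the second.

If the first is a $g$-turn, then $u$ ends with $f(\alpha)$, since $up$ is a $g$-cycle. We write $u=\xi f(\alpha)$ and take $\beta=\alpha$, $v=f(\alpha)p$. If the second is a $g$-turn, then $u=\alpha\xi$, and we take $\beta=f(\alpha)$, $v=p\alpha$. This proves (1).

\smallskip
(2) Take $\xi$ in (1) as high as possible. Then $\xi v$ is the highest $g$-cycle along its $g$-orbit on which $\vf$ is non-zero. The path $\xi$ is parallel to $\beta$, so it has length at least $2$ by (H1). Replace $\beta$ by $\beta+c\xi$, with $c\in K$. This is again a choice of arrows. Each path changes by a combination of higher paths, so the span of the paths above any given height is unchanged. Hence (H2) still holds.

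Let $y$ be a bad cycle with $h(y)\geq D$. The value $\vf(y)$ changes by the sum of the terms $c^k\vf(y')$, where $y'$ is obtained from $y$ by substituting $\xi$ for $k\geq1$ occurrences of $\beta$. Suppose that $\vf(y')\neq0$. As $y'$ has length at least $4$ and is higher than $D$, it is a $g$-cycle. It contains $\xi$, so
\[
h(y)+k\big(h(\xi)-h(\beta)\big)=h(y')\leq h(\xi v)=D+h(\xi)-h(\beta).
\]
This forces $k=1$, $h(y)=D$ and $h(y')=h(\xi v)$. A $g$-path is determined by its first arrow and its height. So $y'$, read from the substituted copy of $\xi$, is $\xi v$. Thus $y=z$, and the substituted occurrence of $\beta$ is followed by $v$.

There is only one such occurrence. Indeed, $z$ has length at least $3$ and has either one $f$-turn or two adjacent ones, so it has no rotational symmetry. Consequently $\vf(z)$ changes by $c\,\vf(\xi v)$, and $\vf$ is unchanged on all other bad cycles of height at least $D$. The choice $c=-\vf(z)/\vf(\xi v)$ contradicts minimality.
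\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:generic}]
Choose the arrows as in Proposition~\ref{prop:key}.

\smallskip
(1) \emph{The relations.} By \eqref{eq:rewrite}, the $2n$ paths $\alpha g(\alpha)$ span $J^2/J^3$, which has dimension $4n-\dim R=2n$. So $\alpha g(\alpha)\notin J^3$, and $\alpha g(\alpha)\notin\soc A$ by Lemma~\ref{lem:cubic}(ii). Hence $\vf(\alpha g(\alpha)x)\neq0$ for some path $x$ of positive length. This cycle is not bad, so it is a $g$-cycle.

Let $B_\alpha$ be the longest $g$-cycle starting with $\alpha$ on which $\vf$ is non-zero. Its length is $m_\alpha n_\alpha\geq3$ for some integer $m_\alpha$. Write $B_\alpha=A_\alpha g^{-1}(\alpha)$, and put
\[
c_\alpha=\vf(B_\alpha)^{-1},\qquad \tau_\alpha=\vf\big(\alpha f(\alpha)f^2(\alpha)\big).
\]
By rotation, $m_\alpha$ and $c_\alpha$ are constant on $g$-orbits. As $\vf$ vanishes on bad cycles, for every path $x$ of positive length we have
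\begin{align*}
\vf(B_\alpha x)&=0,\\
\vf(A_{\ba}x)&=0\quad\text{unless } x=g^{-1}(\ba)=f^{-1}(\alpha),\\
\vf(\alpha f(\alpha)x)&=0\quad\text{unless } x=f^2(\alpha)=f^{-1}(\alpha).
\end{align*}
The first line shows that $B_\alpha$ spans $\soc P_{s(\alpha)}$. The other two show that $\alpha f(\alpha)-\tau_\alpha c_{\ba}A_{\ba}$ lies in the socle, and the last shows that $\vf$ vanishes on $\alpha f(\alpha)g(f(\alpha))A$. So for some scalars $b_\alpha$,
\begin{equation}\label{eq:tau}
\alpha f(\alpha)=\tau_\alpha c_{\ba}A_{\ba}+b_\alpha B_{\ba},\qquad \alpha f(\alpha)g(f(\alpha))=0 .
\end{equation}
Moreover, $\tau_\alpha\neq0$ is possible only if $f^3(\alpha)=\alpha$.

\smallskip
(2) \emph{All $\tau_\alpha$ are non-zero.} Suppose that $\tau_\alpha=0$, and let $i=s(\alpha)$. Then $\alpha f(\alpha)\in\soc P_i=KB_\alpha\subseteq\alpha J^2$. So $\alpha\beta=0$ for some $\beta\in f(\alpha)+J^2$. By \eqref{eq:tau} we also have $\ba f(\ba)=\alpha u$ for some $u\in J$. We may take $\beta$ and $u$ to have the same targets as $f(\alpha)$ and $f(\ba)$. The columns of
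\[
M'=\begin{pmatrix}\beta&-u\\0&f(\ba)\end{pmatrix}
\]
lie in $\Omega^2S_i$ and are independent modulo $J^2$. By \eqref{eq:res} they generate $\Omega^2S_i$, and $M'=MU$ for an isomorphism $U$ of projective modules. Applying $U^{-1}$ to the column of arrows ending at $i$ gives a column in $\ker M'$ with both entries in $J\setminus J^2$. The second row of $M'$ now gives $f(\ba)\eta=0$, where
\[
\eta\equiv\lambda f^2(\ba)+\mu\,g(f(\ba))\pmod{J^2},\qquad(\lambda,\mu)\neq(0,0).
\]
Since $f(\ba)g(f(\ba))\notin J^3$, we have $\lambda\neq0$. Then $0=\vf(\ba f(\ba)\eta)=\lambda\tau_{\ba}$, so $\tau_{\ba}=0$. As before, $\ba\gamma=0$ for some $\gamma\in f(\ba)+J^2$. But then $(\beta,0)$ and $(0,\gamma)$ generate $\Omega^2S_i$, which contradicts its indecomposability.

\smallskip
(3) By (1) and (2), $f^3=1$. Rescale one arrow in each $f$-orbit so that all $\tau_\alpha=1$, extracting a cube root for an orbit of size one. The form $\vf$ still vanishes on bad cycles, so (1) applies to the rescaled arrows. Now \eqref{eq:tau} is \eqref{eq:wsa}, and Lemma~\ref{lem:socle} completes the proof.
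\end{proof}

\section{Algebras with tetrahedral quiver}\label{sec:tetra}

It remains to treat case (b) of Proposition~\ref{prop:alt}. We use the notation for the tetrahedral quiver from Section~\ref{sec:wsa}.

\begin{theorem}\label{th:tetra}
In case {\rm(b)} we have $A\cong\Lambda(m,\lambda)$ for some $m$ and $\lambda$.
\end{theorem}

\begin{proof}
Two parallel paths of length $k$ can be transformed into each other by changing one intermediate vertex at a time. So they are non-zero multiples of each other modulo $J^{k+1}$. It follows that $e_xAe_x$ is generated by any closed path of length $3$ at $x$, and that
\begin{equation}\label{eq:cyclic}
e_xAe_y=e_xAe_x\cdot p=p\cdot e_yAe_y
\end{equation}
for any shortest path $p$ from $x$ to $y$. Two parallel paths of length $2$ differ by a unit of the local algebra at either end.

\smallskip
(1) Multiplying each $\beta_r$ on the left by a unit, we arrange that $\alpha^2=\beta\gamma$. Then, multiplying each $\delta_r$ on the right by a unit, we arrange that $\alpha\beta=\beta\delta$. Hence $\beta\gamma\alpha=\alpha\beta\gamma=\beta\delta\gamma$. So the element $z=e_{(r+1)'}(\gamma\alpha-\delta\gamma)$, which lies in $Ae_r$, satisfies $\beta_rz=0$. By \eqref{eq:cyclic},
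\[
\vf(zA)=\vf(z\,e_rAe_r\,\beta_r)=\vf(e_rAe_r\,\beta_rz)=0 .
\]
Thus $z=0$, and the first three relations in \eqref{eq:t1} hold.

\smallskip
(2) These relations give $\alpha^3=\beta\delta\gamma$ and $\delta\gamma\beta=\gamma\beta\delta$. So the element $X=\alpha^3+\delta\gamma\beta$ satisfies $e_{s(\theta)}X=\theta f(\theta)f^2(\theta)$ for every arrow $\theta$. It follows that $X\theta=\theta X$, so $X$ is central. It also follows by rotation that $\vf(e_xX^k)$ is independent of $x$ for each $k\geq1$.

The algebra $e_xAe_x$ is generated by $e_xX$ and contains $\soc P_x$. Hence $\soc P_x$ is spanned by the last non-zero power $e_xX^m$. Here $m\geq1$ is the largest $k$ with $\vf(e_xX^k)\neq0$, so it does not depend on $x$. In particular $X^mJ=0$.

\smallskip
(3) By \eqref{eq:cyclic}, $\gamma_r\beta_{r+1}=u_r(X)\delta_r\delta_{r+1}$ for a polynomial $u_r$ with $u_r(0)\neq0$. Multiply this on the left by $\beta_{r-1}$ and on the right by $\gamma\alpha^2$. Since
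\[
\beta\gamma\beta=\alpha^2\beta=\beta\delta^2\qquad\text{and}\qquad\alpha^2\beta\gamma\alpha^2=\alpha^6,
\]
we get $(u_r(X)-1)\,e_{r-1}X^2=0$. So the polynomial $u_r-1$ vanishes at $0$ to order at least $m-1$. As $X^mJ=0$, we may take $u_r(X)=1+\lambda_rX^{m-1}$.

The equality $e_{r'}\gamma\beta\delta=e_{r'}\delta\gamma\beta$ now gives $(\lambda_r-\lambda_{r+1})X^{m-1}e_{r'}\delta^3=0$. The element $X^{m-1}e_{r'}\delta^3$ is a non-zero multiple of $e_{r'}X^m$. So all $\lambda_r$ have the same value $\lambda$, and $1+\lambda=u_r(0)\neq0$ if $m=1$. This is the last relation in \eqref{eq:t1}.

\smallskip
(4) A path $p$ as in \eqref{eq:t2} has length $3m$ and runs from a vertex $x$ to a different vertex. So $pAe_x$ is spanned by closed paths of length greater than $3m$, which are zero in $A$. Hence $\vf(pA)=0$ and $p=0$.

Thus $I$ contains the admissible ideal defining $\Lambda(m,\lambda)$. The quadratic parts of the twelve relations \eqref{eq:t1} span $R$, so the two ideals are equal by Lemma~\ref{lem:cubic}(iii).
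\end{proof}

\begin{lemma}\label{lem:sing}
No singular algebra $\Lambda(m,0)$ satisfies {\rm(G)}.
\end{lemma}

\begin{proof}
Let $I$ be its defining ideal, and let $I'$ be generated by the relations \eqref{eq:t1}, which are now differences of paths of length $2$. Under (G), Lemma~\ref{lem:cubic}(iii) would give $I\subseteq I'+\fr^{3m+1}$. The sum of the coefficients of all paths of length $3m$ is a linear form on $KQ$ which vanishes on $I'+\fr^{3m+1}$. It does not vanish on the paths \eqref{eq:t2}, a contradiction.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

The Structure Theorem follows from Proposition~\ref{prop:alt} and Theorems~\ref{th:generic} and~\ref{th:tetra}, since $\Lambda(1,\lambda)$ is a weighted surface algebra.

\smallskip
(i)$\Rightarrow$(iii). An algebra $A$ of generalized quaternion type satisfies (G). So the Structure Theorem applies, and $A$ is not singular by Lemma~\ref{lem:sing}. If $A$ is a weighted surface algebra or a higher tetrahedral algebra, we are done, and this is always so when $\chr K\neq2$. Otherwise $A\cong\Lambda(Q,f,m,c,b)$ with $b\neq0$. Then $A$ is socle equivalent to $\Lambda(Q,f,m,c)$, which is not tetrahedral because $Q$ has a loop. This also proves the final assertion of the theorem.

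\smallskip
(ii)$\Rightarrow$(i). Periodicity of the algebra gives $\Omega^4S_i\cong S_i$ for all $i$ \cite[Theorem~IV.11.19]{SY}. The top of $\Omega S_i$ has dimension $2$, while the top of $\Omega^{-1}S_i$ is simple. So $\Omega^2S_i\not\cong S_i$, and the period is exactly $4$. The separated quiver of $Q$ is a union of Euclidean quivers of type $\widetilde{\mathbb A}$, so $A$ is representation-infinite.

\smallskip
(iii)$\Rightarrow$(ii). For a non-singular higher tetrahedral algebra this is Theorem~\ref{th:known}(ii). So let $A$ be self-injective and socle equivalent to $\Lambda=\Lambda(Q,f,m,c)=KQ/I$, where $\Lambda$ is not singular. We do not assume that $A$ is symmetric. By Theorem~\ref{th:known}(ii), $\Lambda$ satisfies (G), so Lemma~\ref{lem:cubic} applies to $\Lambda$. In particular $e_iJ^2$ is non-zero in $A/\soc A\cong\Lambda/\soc\Lambda$, and hence $\soc A\subseteq J^3$ by \eqref{eq:soc}.

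Lift the idempotents and arrows of $\Lambda/\soc\Lambda$ to $A$. This gives a surjection $\pi\colon KQ\to A$ with
\[
\pi^{-1}(\soc A)=I+\sum_\alpha KB_\alpha .
\]
Therefore $\pi$ annihilates $I\fr+\fr I=I\cap\fr^3$, which contains the paths $\alpha f(\alpha)g(f(\alpha))$. A generator of $\soc P_{s(\alpha)}$ lifts to an element of $e_{s(\alpha)}\fr^3$, and this element differs from a multiple of $B_\alpha$ by an element of $I\cap\fr^3$. So $B_\alpha$ spans $\soc P_{s(\alpha)}$. Finally, $\alpha f(\alpha)-c_{\ba}A_{\ba}$ lies in $I$, so $\pi$ maps it into $\soc P_{s(\alpha)}=KB_{\ba}$.

Lemma~\ref{lem:socle} now gives $A\cong\Lambda(Q,f,m,c,b)$. This algebra is not singular, since either it is $\Lambda$ or its quiver has a loop. By Theorem~\ref{th:known}(ii), it is symmetric, tame and periodic of period $4$. \qed

\end{document}
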